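\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Vn}{V^{\natural}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Hom}{\mathrm{Hom}}
\title{\bf Signed codes, framed vertex operator algebras and the Virasoro frames of the moonshine module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
A framed vertex operator algebra together with its Virasoro frame is shown to be determined by its two codes and an explicit system of signs in a Clifford group. This gives a closed formula for the decomposition of every framed vertex operator algebra under every frame. As an application, the Virasoro frames of the moonshine module are classified up to the action of the Monster. Besides the classes that correspond to $D_1$-frames of the Leech lattice there are exactly $3409$ classes, and exactly $246$ inequivalent codes occur.

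\section{Introduction}

A framed vertex operator algebra (FVOA) is a simple vertex operator algebra (VOA) whose Virasoro element is a sum of $r$ commuting Virasoro elements, each generating the simple Virasoro VOA $M(0)$ of central charge $\frac12$. These elements form a Virasoro frame (VF) and generate $T_r=M(0)^{\otimes r}$. Dong, Griess and H\"ohn [DGH] attached two binary codes $C$ and $D$ to this situation. Their main theorem gives the $T_r$-module structure of four holomorphic VOAs built from a marked doubly even self-dual code, and it rests on a similar formula for lattices with a $D_1$-frame. It does not apply to other FVOAs, nor to other frames of the same VOAs. In this paper we remove both restrictions, and we then determine all frames of the moonshine module $\Vn$.

\smallskip
Much is known about the abstract structure. Miyamoto [M] described the modules of the code VOA $V_C$. Lam and Yamauchi [LY1] proved that a FVOA is a simple current extension of $V_C$, and they found the codes of the holomorphic FVOAs. Lam and Shimakura [LS3] showed that the holomorphic FVOAs with a given code differ by elements of a certain linear space, which reappears in the proof of Theorem~\ref{main}(3). Moriwaki [Mo] encodes framed theories by finite-dimensional algebras. What we add is a labelling of the simple currents in which the fusion product is given by a formula.

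The frames of $V_{E_8}$ were classified by Griess and H\"ohn [GH]; there are five classes. For $\Vn$ there are partial results. Harada, Lam and Munemasa [HLM] found the codes of $\Vn$ that are extended doublings. Betty and Munemasa [BtM] classified the $D_1$-frames of the Leech lattice, and Lam and Shimakura [LS1] studied the stabilizers of the associated VFs. Betsumiya and Munemasa [BM] classified the maximal triply even codes of length $48$. The use of quadratic spaces for codes that are not doublings goes back to Shimakura [S] and to [LS2]. To our knowledge, neither the frames of $\Vn$ nor their codes have been classified before.

\medskip
In Section~2, we realize the simple currents of $V_C$ inside twisted free fermion modules and compute their fusion.

In Section~3, we prove the decomposition theorem (Theorem~\ref{main}). It classifies all FVOAs with a frame, holomorphic or not, and gives all multiplicities and the order of the frame stabilizer.

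In Section~4, we study translations of a code and obtain a general form of triality.

Section~5 treats $\Vn$. Its frames fall into five types, with the following numbers of conjugacy classes and of inequivalent codes (Theorems~\ref{frames} and~\ref{mcodes}).
\[
\begin{array}{l|ccccc|c}
\text{type}&\Lambda&A&B_2&B_3&B_5&\text{total}\\ \hline
\text{frames}&4744&2253&1132&23&1&8153\\
\text{codes}&149&68&21&7&1&246
\end{array}
\]
The two entries in the first column are results of the computer classifications in [BtM] and [HLM]. They are quoted, not reproved, and they enter only the totals. Section~5 also depends on the computer classification in [BM]. All other entries are derived by hand in Section~5 and in the three appendices.

\bigskip
\noindent{\bf Notation and terminology}

\smallskip
\noindent\begin{tabular}{lp{12.4cm}}
$|x|$, $xy$, $\Omega$ & Weight, coordinatewise product and all ones vector in $\F_2^r$. Words are identified with their supports.\\
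$C$, $D$, $E$ & The $\frac12$-code, the $\frac1{16}$-code and $E=C^\perp$.\\
$E_\beta$ & The subcode $\{e\in E\mid \beta e=0\}$.\\
$M(\beta,\delta)$ & For $\beta\delta=0$, the irreducible $T_r$-module of weight $\frac1{16}$ on $\beta$, $\frac12$ on $\delta$ and $0$ elsewhere.\\
$V^\beta$ & The sum of the submodules of $V$ isomorphic to some $M(\beta,\delta)$.\\
$\gamma_i$, $\gamma_c$ & Anticommuting involutions, and $\gamma_c=\prod_{i\in c}\gamma_i$ in increasing order.\\
$\Mon_r$ & The group $2^r{:}\Sym_r$ of signed permutations.\\
$G$ & The stabilizer of the VF in $\Aut(V)$.\\
Lagrangian & A subspace of a quadratic space equal to its annihilator. It is {\em singular} if the quadratic form vanishes on it.\\
$n$-flat & An affine subspace of dimension $n$ over $\F_2$.\\
marking & A partition of a set into $2$-sets.
\end{tabular}

\section{Simple currents of code vertex operator algebras}

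We use the following known facts.

\smallskip
(F1) For each even code $C$ there is a unique FVOA $V_C=\bigoplus_{c\in C}M(0,c)$. A FVOA is a sum $\bigoplus_{\beta\in D}V^\beta$ of irreducible modules for $V^0=V_C$. Here $D\le E$ is triply even (all weights are divisible by $8$), and $D=E$ exactly if $V$ is holomorphic. The automorphisms trivial on $V^0$ form the dual group $D^*$. The $\frac1{16}$-word of any irreducible $V_C$-module lies in $E$ [DGH], [M], [LY1]. For $\beta\in D$, the words of $C$ inside $\beta$ contain a doubly even code that is self-dual on $\beta$ [LY1, \S5]. As $\beta E$ is orthogonal to that code, $\beta E$ is doubly even.

(F2) Induction along an extension of the VOAs considered here is monoidal and satisfies Frobenius reciprocity. Give $M(\beta,\delta)$ its Frobenius--Perron dimension $2^{|\beta|/2}$. Then a nonzero $V_C$-module has dimension at least $|C|$, with equality exactly for simple currents [KO], [HKL], [CKM].

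(F3) On a group of simple currents of $V_C$, the conformal weight modulo $\Z$ is a quadratic form. If it vanishes, the sum of these modules is a simple VOA, unique up to isomorphism over $V_C$. Every simple extension of $V_C$ by simple currents arises in this way. If all irreducible modules are simple currents, with fusion group $R$, then the associated bilinear form $b$ is nondegenerate, Zhu's $S$-matrix [Z] is $|R|^{-1/2}e^{-2\pi i\,b(x,y)}$, and the holomorphic extensions belong to the isotropic subgroups equal to their annihilators [EMS, \S\S3--4], [HKL], [DM1], [DM2]. The positivity hypothesis of [EMS] holds because all weights of $T_r$-modules other than the vacuum are positive.

\medskip
Let $F=(M(0)\oplus M(\frac12))^{\otimes r}$ be the free fermion superalgebra, with generators $\psi_i$ satisfying $[\psi_i(m),\psi_j(n)]_+=\delta_{ij}\delta_{m+n,0}$ (see [FFR]). Put $\psi_c=\prod_{i\in c}\psi_i(-\frac12){\bf 1}$. The group $\Mon_r$ acts on the $\psi_i$, and in the same way on the $\gamma_i$. The VOA $V_C$ is the subalgebra of $F$ fixed by the sign changes belonging to $E$.

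For $\beta\in E$ of even weight, let $F_\beta$ be the irreducible twisted $F$-module in which $\psi_i$ has integral modes exactly for $i\in\beta$. It is an ordinary $V_C$-module. The zero modes $\gamma_i=\sqrt2\,\psi_i(0)$, $i\in\beta$, act on a spinor module $\Delta_\beta$ of dimension $2^{|\beta|/2}$. The nonzero modes, called oscillators, generate $F_\beta$ from $\Delta_\beta$. Let $N_e$ be $-1$ raised to the number of oscillators with index in $e$.

\begin{de}
A word $\beta\in E$ is {\em admissible} if $8$ divides $|\beta|$ and $\beta E$ is doubly even. A {\em lift over} $\beta$ is a homomorphism $s$ from $E$ to the Clifford group $\{\pm\gamma_c\}$ with $s(e)=\pm\gamma_{\beta e}$.
\end{de}

For admissible $\beta$ we have $\beta E\le C$, and the elements $\pm\gamma_{\beta e}$ commute and have square $1$. So lifts exist, and any two differ by a character of $E$. The operators $N_es(e)$ define an action of $E$ on $F_\beta$ that implements the sign changes. Let $M[\beta,s]$ be its fixed space. It is a $V_C$-module, and $F_\beta=\bigoplus_sM[\beta,s]$.

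\begin{prop}\label{mod}
Let $\beta$ be admissible.

(1) The multiplicity of $M(\beta,\delta)$ in $M[\beta,s]$ is $2^{|\beta|/2}/|\beta E|$ if $s(e)=(-1)^{|\delta e|}$ for all $e\in E_\beta$, and is $0$ otherwise.

(2) The weights $h$ of $M[\beta,s]$ satisfy $e^{2\pi ih}=(-1)^{|\beta|/8}s(\Omega+\beta)$.

(3) The $M[\beta,s]$ are inequivalent simple currents. Every irreducible $V_C$-module with $\frac1{16}$-word $\beta$ is one of them.
\end{prop}

\begin{proof}
The highest weight vectors of type $M(\beta,\delta)$ in $F_\beta$ form the space $\prod_{i\in\delta}\psi_i(-\frac12)\Delta_\beta$, on which $N_e=(-1)^{|\delta e|}$. For $c\ne0$ the trace of $\gamma_c$ on $\Delta_\beta$ is zero. So the multiplicity is
\begin{equation}\label{mult}
m_s(\delta)=\frac{2^{|\beta|/2}}{|E|}\sum_{e\in E_\beta}(-1)^{|\delta e|}s(e).
\end{equation}
This is (1), and the case $e=\Omega+\beta$ of the condition in (1) gives (2).

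Summing (\ref{mult}) over $\delta$ shows that $M[\beta,s]$ has dimension $2^r/|E|=|C|$. By (F2) it is a simple current. On a highest weight vector of type $M(\beta,\delta)$ in $M[\beta,s]$, the operator $s(e)$ acts as $(-1)^{|\delta e|}$, and the weight preserving mode of $\psi_{\beta e}\in V_C$ acts as $2^{-|\beta e|/2}\gamma_{\beta e}$. Hence the module determines $s$. Finally, the module induced from $M(\beta,\delta)$ has dimension $2^{|\beta|/2}|C|$, and it maps onto $\bigoplus_sm_s(\delta)M[\beta,s]$. As $\sum_sm_s(\delta)=2^{|\beta|/2}$, this map is an isomorphism. So there are no further irreducible modules containing $M(\beta,\delta)$.
\end{proof}

\begin{prop}\label{quad}
Suppose that $16$ divides $r$ and that $E$ is triply even. Then the irreducible $V_C$-modules form a nondegenerate quadratic space $R_E=\{(\beta,s)\}$ over $\F_2$, with
\begin{align}
(-1)^{q(\beta,s)}&=(-1)^{|\beta|/8}s(\Omega+\beta),\nonumber\\
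(-1)^{\la(\beta,s),(\beta',s')\ra}&=(-1)^{|\beta\beta'|/4}s(\beta')s'(\beta),\label{pair}\\
(\beta,s)+(\beta',s')&=(\beta+\beta',s''),\qquad s''(e)=(-1)^{|\beta\beta'e|/2}s(e)s'(e).\label{add}
\end{align}
\end{prop}

\begin{proof}
All words of $E$ are admissible, so by Proposition~\ref{mod} all irreducible modules are simple currents. We compute the $S$-matrix. Let $Z_h$ be the trace function of the irreducible $M(0)$-module of weight $h$, and set
\[
\Theta_{00}=Z_0+Z_{1/2},\qquad\Theta_{01}=Z_0-Z_{1/2},\qquad\Theta_{10}=\sqrt2\,Z_{1/16}.
\]
These are linearly independent as functions of $(v,\tau)$. The transformation $\tau\mapsto-1/\tau$ fixes the first and interchanges the other two ([Z], [DGH, \S2]).

For $c\in C$, consider the vectors $v\in M(0,c)$ with tensor factor $\psi_i$ for $i\in c$ and an arbitrary factor $v_i\in M(0)$ for $i\notin c$. Put
\[
A_{\beta,e}(v,\tau)=\delta_{c,\beta e}\ \eta(\tau)^{|c|}\prod_{i\notin c}\Theta_{\beta_ie_i}(v_i,\tau).
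\]
The functions $A_{\beta,e}$ are linearly independent. We claim that the trace function of $F_\beta$ at $v$, with $N_es(e)$ inserted, is $\gamma_{\beta e}s(e)\,A_{\beta,e}$, where $\gamma_{\beta e}s(e)=\pm1$. Only terms with an even number of oscillators of each index contribute to the trace. So each $i\in c$ must lie in $\beta$ and contributes $\gamma_i/\sqrt2$, and the other indices contribute no $\gamma_i$. The trace on $\Delta_\beta$ then vanishes unless $c=\beta e$, and in that case it is $2^{(|\beta|-|c|)/2}\gamma_cs(e)$. The oscillators of index $i$ give the factor $\eta$ for $i\in\beta e$, the factor $Z_{1/16}$ for $i\in\beta\setminus e$, and $Z_0\pm Z_{1/2}$ for $i\notin\beta$. This proves the claim. Therefore
\[
Z_{\beta,s}=\frac1{|E|}\sum_{e\in E}\gamma_{\beta e}s(e)\,A_{\beta,e},\qquad
A_{e,\beta}=\sum_{s'\text{ over }e}\gamma_{\beta e}s'(\beta)\,Z_{e,s'}.
\]
Since $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$, the transformation $S$ sends $A_{\beta,e}$ to $(-1)^{|\beta e|/4}A_{e,\beta}$. So the $S$-matrix has the entries $|E|^{-1}(-1)^{|\beta e|/4}s(e)s'(\beta)$. By (F3) the fusion group is elementary abelian and (\ref{pair}) holds.

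The function $s''$ in (\ref{add}) is a lift, since $s(e')$ and $s'(e)$ commute up to the sign $(-1)^{|\beta\beta'ee'|}$. By (\ref{pair}) and the identity $|(\beta+\beta')e|=|\beta e|+|\beta'e|-2|\beta\beta'e|$, both sides of (\ref{add}) have the same pairing with every element of $R_E$. So they are equal.
\end{proof}

\begin{cor}\label{fus}
Let $r$ and the even code $C$ be arbitrary, and let $D\le E$ be a subcode of admissible words. Then the fusion product of $M[\beta,s]$ and $M[\beta',s']$, for $\beta,\beta'\in D$, is given by (\ref{add}).
\end{cor}

\begin{proof}
The product is some $M[\beta+\beta',s'']$. Fix $e\in E$. Append $r'\ge8$ coordinates so that $16$ divides $r+r'$, and extend $e$ to a word $e'$ of weight divisible by $8$. Let $E'$ be spanned by $D$, $e'$ and the all ones vector. Any two of these generators meet in a multiple of $4$ places and any three in an even number of places, so $E'$ is triply even. Put $C'=E'^\perp$; then $V_C\otimes T_{r'}\le V_{C'}$.

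Composing $s$ with the restriction map $E'\to E$ gives a lift $s^\sharp$, and $M[\beta,s^\sharp]$ contains the simple current $M[\beta,s]\otimes T_{r'}$. Hence it is the induced module. Induction is monoidal, so Proposition~\ref{quad} for $E'$, evaluated at $e'$, gives the formula for $s''(e)$.
\end{proof}

\section{The decomposition of a framed vertex operator algebra}

\begin{de}
Let $C$ be an even code, and let $D\le E=C^\perp$ be a subcode of admissible words. A {\em signing} of $(C,D)$ is a choice of signs $s(\beta,e)=\pm\gamma_{\beta e}$, for $\beta\in D$ and $e\in E$, such that
\begin{align}
s(\beta,e+e')&=s(\beta,e)\,s(\beta,e'),\tag{S1}\\
s(\beta+\beta',e)&=(-1)^{|\beta\beta'e|/2}s(\beta,e)\,s(\beta',e),\tag{S2}\\
s(\beta,\Omega+\beta)&=(-1)^{|\beta|/8}.\tag{S3}
\end{align}
The triple $(C,D,s)$ is a {\em signed code}. Its stabilizer in $\Mon_r$ is denoted by $\Aut(s)$.
\end{de}

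We can now prove the general decomposition theorem.

\begin{thm}\label{main}
(1) The isomorphism classes of FVOAs with a VF of size $r$ correspond bijectively to the $\Mon_r$-orbits of signed codes, by $V=\bigoplus_{\beta\in D}M[\beta,s(\beta,\cdot)]$.

(2) As a $T_r$-module,
\[
V=\bigoplus_{\beta\in D}\ \bigoplus_{\delta}\ \frac{2^{|\beta|/2}}{|\beta E|}\,M(\beta,\delta),
\]
where $\delta$ runs over the words disjoint from $\beta$ with $(-1)^{|\delta e|}=s(\beta,e)$ for all $e\in E_\beta$.

(3) Let $k=\dim D$ and $l=\dim E$. If $\Omega\notin D$, then $(C,D)$ has $2^{kl-k(k+1)/2}$ signings. If $\Omega\in D$, it has twice that number when $16$ divides $r$, and none otherwise.

(4) There is an exact sequence $1\to D^*\to G\to\Aut(s)/E\to1$, where $E$ acts by sign changes.
\end{thm}

\begin{proof}
Let $V$ be a FVOA. By (F1) the words of $D$ are admissible. By Proposition~\ref{mod}, $V^\beta=M[\beta,s(\beta,\cdot)]$ for a unique $s$ satisfying (S1). As $V$ is simple, $V^{\beta+\beta'}$ is the fusion product of $V^\beta$ and $V^{\beta'}$, which is (S2) by Corollary~\ref{fus}. Integrality of the weights is (S3). Conversely, by (F3) a signing defines a FVOA with codes $(C,D)$, unique up to isomorphism over $V_C$. Part (2) is now Proposition~\ref{mod}(1).

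An automorphism of $V_C$ that fixes the frame pointwise acts on the $M(0,c)$ by a character of $C$, so it is a sign change. Thus every frame preserving isomorphism $V_C\to V_{C'}$ is induced by some $w\in\Mon_r$, unique modulo $E$. This $w$ carries $M[\beta,s]$ to $M[w\beta,wsw^{-1}]$. By the uniqueness in (F3), it extends to the FVOAs exactly if it carries one signing to the other. This proves (1) and (4).

For (3), the pairs $(\beta,s)$ with $\beta\in D$ form an elementary abelian group by (\ref{add}). The solutions of (S1) and (S2) are the linear sections of its projection to $D$. They form a torsor under the $2^{kl}$ bilinear maps $b:D\times E\to\F_2$. The defect in (S3) is a quadratic form on $D$, and $b$ changes it by $b(\beta,\Omega+\beta)$. Taking $b$ with $b(\cdot,\Omega)=0$, we see that this change can be any quadratic form if $\Omega\notin D$, and any quadratic form vanishing at $\Omega$ if $\Omega\in D$. In the second case the defect at $\Omega$ is always $r/8$ modulo $2$. The quadratic forms on $D$ have dimension $k(k+1)/2$, and the count follows.
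\end{proof}

For $D=E$, parts (3) and (4) and formula (\ref{mult}) give the following.

\begin{cor}
Let $D\ni\Omega$ be triply even, of dimension $k$ and of length $r$ divisible by $16$. Summing over the classes of holomorphic FVOAs with a VF whose code is equivalent to $D$, one has
\[
\sum\frac1{|G|}=\frac{2^{1+k(k-1)/2}}{2^r\,|\Aut(D)|}.
\]
The decomposition polynomial, in the sense of [DGH], is
\[
P_V(a,b,c)=2^{-k}\sum_{\beta,e\in D,\ \beta e=0}s(\beta,e)\,(a+b)^{r-|\beta|-|e|}(a-b)^{|e|}(\sqrt2\,c)^{|\beta|}.
\]
\end{cor}

\section{Translations and triality}

In this section $16$ divides $r$, the code $E\ni\Omega$ is triply even, and $R=R_E$. The elements over $\beta=0$ form a nonsingular Lagrangian $U$, which we identify with $E^*$; here $q(\chi)=\chi(\Omega)$ and $R/U=E$. Let $\Gamma_E\le O(R)$ be the image of the stabilizer of $E$ in $\Mon_r$.

By (F3), the holomorphic FVOAs with $D\le E$ are the $V_S=\bigoplus_{x\in S}M[x]$, where $S$ is a singular Lagrangian. Such $S$ exist by Theorem~\ref{main}(3), so $R$ has plus type. The code $D$ is the image of $S$ in $E$, so that $D^*=U/(S\cap U)$. As in Theorem~\ref{main}, $V_S$ and $V_{S'}$ are isomorphic by a map that permutes the frame according to an element of $\Aut(E)$ exactly if $S$ and $S'$ are conjugate under $\Gamma_E$.

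Assume that the $r$ coordinate functionals on $E$ are distinct. They form a set $X\subset U$ of {\em points}. Let $\T\le U$ be a subspace with $X+\T=X$; it is totally singular. The words that are constant on the $\T$-cosets in $X$ form the annihilator $\bar E$ of $\T$ in $E$. The quotient $\bar R=\T^\perp/\T$ consists of the pairs $(\beta,s|_{\bar E})$ with $\beta\in\bar E$. Put $\bar U=U/\T$, and let $\bar p_i\in\bar U$ be the classes of the points. Let $N$ be the group of isometries of $R$ that preserve $\T$ and act trivially on $\bar R$.

\begin{lem}\label{N}
The group $\Gamma_E$ contains $N$. It also contains elements that preserve $\T$ and induce the transvections in the $\bar p_i$ on $\bar R$.
\end{lem}

\begin{proof}
The sign change belonging to a word $v$ multiplies $s(e)$ by $(-1)^{|v\beta e|}$. Taking for $v$ a single point gives the second statement.

An element $g\in N$ preserves $U$ and every $\T$-coset in $X$, so it acts on $U$ as some $\pi\in\Aut(E)$. For $\beta,e\in\bar E$, the permutation $\pi$ multiplies $\gamma_{\beta e}$ by the product of its signs on the cosets contained in $\beta e$. Compose $\pi$ with one sign change in each coset on which it is odd. The result lies in $N\cap\Gamma_E$. So we may assume that $g$ is trivial on $U$.

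Then $g$ multiplies $s(e)$ by $(-1)^{b(\beta,e)}$ for a bilinear form $b$ on $E$. As $g\in N$, we have $b(\bar E,\bar E)=0$ and $b(\beta,\beta)=b(\beta,\Omega)$; in particular $b$ is symmetric. Choose a complement of $\T$ in $U$, so that $X=\bar X\times\T$ and $E=\bar E\oplus\T^*$. Let $\lambda_1,\dots,\lambda_d$ be a basis of $\T^*$. The spaces of functions spanned by $\bar E\bar E$, by $\bar E\lambda_i$, and by $\lambda_i\lambda_j$ ($i<j$) are independent. So some functional on $\F_2^r$ takes the value $b(\beta,e)$ on $\beta e$ for all $\beta,e\in E$. If $v$ represents it, then $g$ is the sign change belonging to $v$.
\end{proof}

The {\em reduction} of a Lagrangian $\tilde U$ with $\tilde U\cap\T=0$ is the isomorphic image of $\tilde U\cap\T^\perp$ in $\bar R$. It is again a Lagrangian.

\begin{lem}\label{red}
Every Lagrangian of $\bar R$ is the reduction of a nonsingular Lagrangian meeting $\T$ trivially, provided $\T\ne0$, and $N$ permutes these transitively. If $S$ is a singular Lagrangian with $S\cap\T=0$, then its stabilizer in $N$ induces $GL(\T)$ on $\T$.
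\end{lem}

\begin{proof}
Let $\tilde U\cap\T=0$, with reduction $L$. A complement $\T'$ of $\tilde U\cap\T^\perp$ in $\tilde U$ is dual to $\T$. The space $R'=(\T\oplus\T')^\perp$ maps isometrically onto $\bar R$ and contains $\tilde U\cap\T^\perp$. So $\tilde U=\T'\oplus L$. Conversely, we may choose an isotropic space $\T'$ dual to $\T$ with $q|_{\T'}\ne0$, which gives existence.

Let $\tilde U$ be nonsingular. If $L$ is singular, then $q|_{\T'}$ is a nonzero linear form. Otherwise we can choose $\T'$ with $q|_{\T'}=0$. So for two such Lagrangians with the same $L$ there is an isometry between the two spaces $\T'$. Together with its inverse transpose on $\T$ and the identity on $\bar R$, it defines an element of $N$ that carries one Lagrangian to the other. For singular $S$, the same construction applies to every element of $GL(\T')$.
\end{proof}

\begin{cor}\label{tri}
Let $V$ be a holomorphic FVOA whose code $D$ has distinct coordinates $X\subset D^*$, and let $\T(X)=\{t\in D^*\mid X+t=X\}$. Then $G$, acting by conjugation on $D^*$, induces $GL(\T(X))$ on $\T(X)$.
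\end{cor}

\begin{proof}
Apply the two lemmas with $E=D$. Here $S\cap U=0$.
\end{proof}

For $\dim\T(X)=2$ this is the triality of [FLM] and [DGH]. Transitivity on the nonzero translations was proved in a different way in [LS1].

\section{Applications to the moonshine module}

By [LY2], a holomorphic FVOA of central charge $24$ with $V_1=0$ is isomorphic to $\Vn$. So the Monster classes of VFs of $\Vn$ are the isomorphism classes of such FVOAs with a frame. The code $D$ of such a frame is called a {\em moonshine code}. It is triply even and contains $\Omega$. Its coordinates are distinct, since $C$ has no word of weight $2$.

\medskip
\noindent{\em The five types}

\smallskip
The points of $\RM(1,4)$ form a $4$-flat. For $d=2,3,5$, let $E_d$ be the triply even code of length $32$ whose points are $P_d=\bar X\times\T$, with $\dim\T=d$ and $\bar X$ as follows:
\begin{itemize}
\item[] for $d=2$, eight vectors whose only linear relation is that their sum is zero;
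\item[] for $d=3$, four independent vectors; for $d=5$, one nonzero vector.
\end{itemize}
Then $\dim E_d=9,7,6$ respectively, and $\T$ is the full translation group of $P_d$. The code $E_2$ is the extended doubling of $d_{16}^+$. By [BM, Theorem~29], a maximal triply even code of length $48$ is one of the following: an extended doubling, $\RM(1,4)^3$, $\RM(1,4)\oplus E_2$, or one further code, which has repeated coordinates. A code containing $\Omega$ with distinct coordinates is an extended doubling exactly if it has a nonzero translation.

Let $D\ni\Omega$ be triply even of length $48$, with distinct coordinates $X\subset D^*$. We say that $D$ has
\begin{itemize}
\item[] {\em type $\Lambda$} if $\T(X)\ne0$;
\item[] {\em type $A$} if $X$ is the disjoint union of three $4$-flats such that the three directions intersect in $0$ and any two intersect in dimension at most $2$;
\item[] {\em type $B_d$} if $X$ is the disjoint union of a $4$-flat $Y$ and a set $P$ linearly isomorphic to $P_d$, and the direction of $Y$ meets $\T$ trivially.
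\end{itemize}

\begin{lem}\label{types}
The code $D$ has exactly one of the five types. In types $A$ and $B_d$ the partition of $X$ is unique.
\end{lem}

\begin{proof}
Let $\T(X)=0$, and let $E\ge D$ be a maximal triply even code. The map $E^*\to D^*$ is bijective on points. So $E$ is $\RM(1,4)^3$ or $\RM(1,4)\oplus E_2$. In the second case, if the span of $P_2$ injects, then $D$ has type $B_2$. If it does not inject, the kernel gives a new relation of even weight among the eight planes. It has weight $4$, since the points stay distinct, so the image of $P_2$ is a union of two $4$-flats. It remains to consider a union of three $4$-flats. If two directions meet in dimension $3$ or $4$, these two flats form $P_3$ or $P_5$. Otherwise the type is $A$.

Now let $X=Y_1\cup Y_2\cup Y_3$ with trivial common direction; this covers types $A$, $B_3$ and $B_5$. A further $4$-flat in $X$ is partitioned into flats by the $Y_k$. Parts of sizes $8,4,4$ would give a common direction. So it consists of parallel $3$-flats in two of the $Y_k$. Only one pair of directions can meet in dimension at least $3$, since otherwise there is a common direction. Hence in type $A$ there are just three $4$-flats. In types $B_3$ and $B_5$, the flat $Y$ is the only one that meets no other.

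In type $B_2$, a $4$-flat $Y'\ne Y$ in $X$ would contain a $3$-flat lying in $P$. Such a $3$-flat is a union of two $\T$-cosets. So $Y'$, and hence $Y'\cap Y$, is $\T$-invariant. This forces $Y'\subset P$, but $P$ contains no $4$-flat. So $Y$ is the only $4$-flat in $X$.

This proves the uniqueness and separates the types $A$ and $B_d$. A translation of $X$ respects the partition, and in type $A$ it cannot interchange two flats. So it is zero in these types.
\end{proof}

\begin{de}
A {\em triple} is a space $\Psi=\F_2^5$ with subspaces $B_1,B_2,B_3$ spanning $\Psi$, nonzero functionals $f_k\in B_k^*$, and a symmetric bilinear form $Q$ on $B_0=B_1\cap B_2\cap B_3$ with $Q(b,b)=\sum_kf_k(b)$. We put $u_k=\dim\Psi/(B_i+B_j)$, where $\{i,j,k\}=\{1,2,3\}$. A marking of $\F_2^4$ is {\em spanning} if the differences of its pairs span $\F_2^4$.
\end{de}

\begin{thm}\label{frames}
The classes of Virasoro frames of $\Vn$ under the Monster are as follows.

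($\Lambda$) Those of type $\Lambda$ correspond bijectively to the $Co_0$-orbits of $D_1$-frames of the Leech lattice, that is, to the classes of extremal Type II $\Z_4$-codes of length $24$.

($A$) Those of type $A$ correspond bijectively to the triples with all $u_k\le2$, up to isomorphism and permutation of the indices. There are $2253$.

($B_2$) Those of type $B_2$ correspond bijectively to the $AGL(4,2)$-orbits of pairs consisting of a spanning marking of $\F_2^4$ and a self-dual code of length $16$ containing $\RM(1,4)$. There are $1132$.

($B_3$, $B_5$) There are $23$ classes of type $B_3$, and one class of type $B_5$.
\end{thm}

With the $4744$ codes of [BtM], this gives $8153$ classes in all. We prove the parts in turn.

\medskip
\noindent{\em Frames from the Leech lattice}

\smallskip
\noindent{\bf Proof of ($\Lambda$).}
A $D_1$-frame of the Leech lattice $\Lambda$ gives a VF in $V_\Lambda^+\le\Vn$. By [DGH, \S4], the $\frac1{16}$-words of $V_\Lambda^+$ are constant on the $24$ pairs of coordinates, and those of the twisted part are constant on none of them. So the involution with fixed algebra $V_\Lambda^+$ is a nonzero element $t\in\T(X)$.

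Conversely, take a frame and $0\ne t\in\T(X)$, and write $\Vn=V_S$ with $S\le R_D$. Exactly one other singular Lagrangian contains $S_0=S\cap t^\perp$, namely $S'=S_0+\la t\ra$. The $\frac12$-code of $V_{S'}$ contains all pairs $\{p,p+t\}$. So $V_{S'}$ contains $V_{D_1^{24}}$, and it is a lattice VOA $V_L$ with $L\ge D_1^{24}$ even unimodular. The involution of $V_L$ with fixed algebra $V_{S_0}$ is $-1$ on the Cartan subalgebra, which lies in $M[t]$. By [DGH, Appendix D], conjugation by the torus turns it into the standard lift of $-1$. As $V_{S_0}$ has no vectors of weight $1$, the lattice $L$ has no roots, so $L\cong\Lambda$. The frame is the standard one, since $V_{D_1}^+\cong T_2$ has only one VF. Finally, $V_S$ is the only holomorphic extension of $V_\Lambda^+$ other than $V_\Lambda$.

So every pair (frame, $t$) comes from a $D_1$-frame, and it determines that $D_1$-frame up to isometry. Isometries of $\Lambda$ lift to $\Vn$ [FLM]. Hence the classes of pairs correspond to the orbits of $D_1$-frames. By Corollary~\ref{tri}, the class of the pair does not depend on $t$. \qed

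\medskip
\noindent{\em Frames on three flats}

\smallskip
Let $R_1=R_{\RM(1,4)}$, of dimension $10$, with its Lagrangian $U_1$. By Proposition~\ref{mod}(1), its nonsingular vectors have lowest weight $\frac12$ and its nonzero singular vectors have lowest weight $1$. Apply Lemma~\ref{N} with $\T=\ker q|_{U_1}$. Then $\bar R$ is a hyperbolic plane, whose orthogonal group is generated by one transvection. Hence
\begin{equation}\label{stab}
\Gamma_{\RM(1,4)}\text{ is the full stabilizer of $U_1$ in $O(R_1)$.}
\end{equation}
By Witt's theorem, all nonsingular Lagrangians are conjugate under $O(R_1)$.

\begin{prop}\label{three}
Consider the frames of $\Vn$ together with a partition of $X$ into three $4$-flats $Y_k$ with trivial common direction. Their classes correspond bijectively to the triples up to isomorphism and permutation. The directions of $Y_i$ and $Y_j$ meet in dimension $u_k$.
\end{prop}

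\begin{proof}
Take $E=\RM(1,4)^3$ and $R=R_1\oplus R_2\oplus R_3$. The VOA $V_S$ has no vectors of weight $1$ exactly if $S$ meets each $R_k$ trivially and has no element with two nonsingular components and one zero component. Such an $S$ is unique up to isometry [S]; we recall the argument.

The projections $S\to R_k$ are onto, and their kernels $S_{ij}$ have dimension $5$. The images of $S_{12}$ and $S_{13}$ in $R_1$ are singular Lagrangians that are orthogonal to each other, so they are one space $\Phi_1$. Define $\Phi_2$ and $\Phi_3$ similarly. Then $\Psi=S/(S\cap\bigoplus\Phi_k)$ has dimension at most $5$, so it maps isomorphically onto each $R_k/\Phi_k$. This identifies each $\Phi_k$ with $\Psi^*$, and $S\cap\bigoplus\Phi_k$ with $\{\sum\alpha_k=0\}$. We can change a section $\Psi\to S$ by a linear map into this subspace so that its first two components, and hence all three, are singular. Thus $R_k=\Psi^*\oplus\Psi$ with $q(\alpha,b)=\alpha(b)$, and
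\[
S=\{((\alpha_1,b),(\alpha_2,b),(\alpha_3,b))\mid\alpha_1+\alpha_2+\alpha_3=0\}.
\]
The stabilizer of $S$ in $O(R_1)\wr\Sym_3$ is generated by $\Sym_3$, by $GL(\Psi)$, and by the maps $\alpha_k\mapsto\alpha_k+\theta_k(b,\cdot)$, where the $\theta_k$ are alternating forms with sum zero.

By (\ref{stab}), our classes are the orbits of this group on the systems $(U_1,U_2,U_3)$ of nonsingular Lagrangians. Each $U_k$ has the form
\[
U_k=\{(\alpha,b)\mid b\in B_k,\ \alpha|_{B_k}=Q_k(b,\cdot)\},
\]
where $Q_k$ is a symmetric form on a subspace $B_k\le\Psi$ and its diagonal $f_k$ is nonzero. The $\theta_k$ add to the $Q_k$ exactly those systems of alternating forms whose sum vanishes on $B_0$. This follows by duality from $\bigcap\Lambda^2B_k=\Lambda^2B_0$. So the remaining invariants are the $B_k$, the $f_k$ and $Q=\sum Q_k|_{B_0}$.

In $D^*=U/(S\cap U)$, the common direction of $Y_i$ and $Y_j$ is $S\cap(U_i\oplus U_j)\cong(B_i+B_j)^\perp$. In the same way, the common direction of all three flats is $(B_1+B_2+B_3)^\perp$.
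\end{proof}

With Lemma~\ref{types}, this gives the bijection in ($A$). The number is computed in Appendix~\ref{appB}.

\medskip
\noindent{\em Frames of type $B_d$}

\smallskip
From now on, $R_2=R_{E_d}$, and $U_2$, $\T$, $\bar R$, $\bar U$ refer to $E_d$. Call an element of $R_2$ {\em special} if its lowest weight is $\frac12$. The special elements are the points and the $(\beta,s)$ with $|\beta|=8$ and $s$ trivial on $(E_d)_\beta$. Words outside $\bar E$ have weight $16$ and meet every $\T$-coset, so all special elements lie in $\T^\perp$. Those over a given $\beta\ne0$ form a coset of the span of the points in $\beta$. In particular, the special set is $\T$-invariant. By (\ref{pair}), special elements over disjoint nonzero words are orthogonal.

Every element of $\T^\perp$ of lowest weight $1$ is a sum of two special elements. This is clear for $|\beta|\le8$. For $|\beta|=16$, split $\beta$ into two words of weight $8$ in $\bar E$, and add special elements over them. By (\ref{add}) the sum is trivial on $(E_d)_\beta$. So it differs from the given element by a sum of points in $\beta$, and these can be absorbed in the two summands.

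\begin{lem}\label{model}
The space $\bar R$ and the group $\bar\Gamma$ induced on it by $\Gamma_{E_d}$ are as follows.

(1) For $d=2$, $\bar R$ is the space of even subsets of a $16$-set $\Sigma$, modulo $\Sigma$. The special classes are the $2$-sets, the $\bar p_i$ form a marking of $\Sigma$, and $\bar\Gamma=2\wr\Sym_8$ is its stabilizer.

(2) For $d=3$, $\bar R$ is the orthogonal sum of four anisotropic planes. The special classes are the nonzero vectors of these planes, each plane contains one $\bar p_i$, and $\bar\Gamma=2\wr\Sym_4$.

(3) For $d=5$, $\bar R$ is a hyperbolic plane with one special class, and $\bar\Gamma=O(\bar R)$.
\end{lem}

\begin{proof}
For $d=2$ the words of weight $8$ are the unions $\{i,j\}$ of two cosets. So there are $8+28\cdot4=120$ special classes. Choose special classes $y_i$ over $\{i,i+1\}$. By adding $\bar p_{i+1}$ to $y_{i+1}$ where necessary, make consecutive ones orthogonal. Then $\bar p_1,y_1,\bar p_2,\dots,y_7,\bar p_8$ span $\bar R$ and have the Gram matrix of the $2$-sets $\{1,2\},\{2,3\},\dots,\{15,16\}$. This identifies $\bar R$.

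If $x$ and $y$ are special and $\la x,y\ra=1$, then $x+y$ is special. This is clear unless they lie over $\{i,j\}$ and $\{j,k\}$ with $i\ne k$. In that case the lift of $x+y$ is trivial on the words disjoint from $\{i,j,k\}$, by (\ref{add}). It is also trivial on the complement of $\{i,k\}$, since $q(x+y)=1$. These words span all words disjoint from $\{i,k\}$. Hence all $120$ of the $2$-sets are special.

An isometry that permutes the $2$-sets preserves the relation of meeting in one element, so it comes from $\Sym(\Sigma)$. Thus $\bar\Gamma\le2\wr\Sym_8$. Equality holds by Lemma~\ref{N}, since $\Aut(E_2)$ induces $\Sym_8$ on the cosets.

For $d=3$, each coset is a word of weight $8$ and carries two special classes $y_i$ and $y_i+\bar p_i$. The planes $\la\bar p_i,y_i\ra$ are mutually orthogonal, and $\bar\Gamma$ is found as before. For $d=5$ there is no word of weight $8$, and $\bar E=\la\Omega\ra$.
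\end{proof}

\noindent{\bf Proof of ($B_d$).}
Let $S\le R_1\oplus R_2$ be a singular Lagrangian such that $V_S$ has no vectors of weight $1$. Then $S\cap R_1=0$. So $S_2=S\cap R_2$ has dimension $4,2,1$ for $d=2,3,5$, and $S$ is given by an isometry $S_2^\perp/S_2\to R_1$. For $S$ of this form, the absence of weight $1$ means that $S_2^\perp$ has no special element and $S_2$ has no element of lowest weight $1$.

Let $\rho:R_2\to S_2^*$ be the pairing. The induced map $\bar R\to S_2^*/\rho(\T)$ is nonzero on all special classes. For $d=2$ it therefore embeds $\Sigma$ in an affine space over $S_2^*/\rho(\T)$. For $d=3$ it is injective on each plane, and for $d=5$ it is nonzero. In each case it follows that $\rho(\T)=0$ and that $\bar R\to S_2^*$ is onto. So $S_2\le\T^\perp$, and $S_2$ is isomorphic to its image $\bar S\le\bar R$. Moreover:
\begin{itemize}
\item for $d=2$, $\bar S=\RM(1,4)/\la\Omega\ra$ for a structure of affine $4$-space on $\Sigma$;
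\item for $d=3$, $\bar S$ is the diagonal for an identification of the four planes with one plane $Z$;
\item for $d=5$, $\bar S$ is one of the two singular lines.
\end{itemize}
Conversely, no special class is orthogonal to such an $\bar S$, and no nonzero element of $\bar S$ is a sum of two special classes. So every lift of $\bar S$ to $\T^\perp$ satisfies both conditions.

By (\ref{stab}), the orbits of $\Gamma_{\RM(1,4)}$ on the isometries $S_2^\perp/S_2\to R_1$ correspond to the nonsingular Lagrangians $\tilde U\ge S_2$ of $R_2$, where $\tilde U$ is the preimage of $U_1$. The span of $P_d$ injects into $D^*$ exactly if $\bar S\cap\bar U=0$. The direction of $Y$ meets $\T$ trivially exactly if $\tilde U\cap\T=0$. In that case $S_2$ is the preimage of $\bar S$ in $\tilde U\cap\T^\perp$. By Lemmas~\ref{N}, \ref{red} and~\ref{types}, the classes of type $B_d$ therefore correspond to
\begin{equation}\label{data}
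\text{the $\bar\Gamma$-orbits of pairs $(\bar S,L)$, with $\bar S\cap\bar U=0$ and $L\ge\bar S$ a Lagrangian of $\bar R$.}
\end{equation}

For $d=5$ we have $L=\bar S$, and there is one orbit.

For $d=2$, we fix the affine structure and let the marking vary instead. The condition $\bar S\cap\bar U=0$ says that no affine hyperplane is a union of pairs, that is, that the marking is spanning. The spaces $L$ are the self-dual codes containing $\RM(1,4)$. The orbits are counted in Appendix~\ref{appA}.

For $d=3$, we fix the diagonal, whose stabilizer in $O(Z)\wr\Sym_4$ is $GL(Z)\times\Sym_4$. The $\bar p_i$ then form a nonconstant sequence of four nonzero vectors of $Z$. There are three orbits of sequences, of the shapes $aaab$, $aabb$ and $aabc$. We have $\bar S^\perp/\bar S=Z\otimes Z'$, where the nonzero elements of the plane $Z'$ are the three markings of the four positions. The Lagrangians are the three spaces $z\otimes Z'$, the three spaces $Z\otimes z'$, and one nonsingular Lagrangian through each of the nine vectors $z\otimes z'$. The stabilizers of the three sequences induce the subgroups $1\times\Sym_3$, $2\times2$ and $2\times2$ of $GL(Z)\times GL(Z')$. So the number of orbits is
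\[
(3+1+3)+(2+2+4)+(2+2+4)=23.
\]
This completes the proof of Theorem~\ref{frames}, apart from the two counts in the appendices. \qed

\smallskip
A partition of $P_3$ into two $4$-flats is a marking of the four positions. Including it in the data, we find
\begin{equation}\label{49}
(3+2+6)+(4+5+10)+(4+5+10)=49
\end{equation}
classes of frames of type $B_3$ with a partition of $X$ into three $4$-flats.

\medskip
\noindent{\em The moonshine codes}

\begin{thm}\label{mcodes}
A code of type $A$, $B_3$ or $B_5$ is a moonshine code if and only if its dimension is at least $10$. A code of type $B_2$ is a moonshine code if and only if its dimension is at least $11$. Up to equivalence there are $68$, $21$, $7$ and $1$ moonshine codes of types $A$, $B_2$, $B_3$ and $B_5$. With the $149$ extended doublings of [HLM], there are $246$ moonshine codes.
\end{thm}

The proof is given in Appendix~\ref{appC}.

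\appendix
\section{Orbits on markings of the affine $4$-space}\label{appA}

The self-dual codes containing $\RM(1,4)$ are the $135$ Lagrangians of $\RM(2,4)/\RM(1,4)\cong\Lambda^2\F_2^4$. Translations act trivially on this space. By the Klein correspondence, the Lagrangians correspond to the $15$ points, the $15$ planes and the $105$ incident point-plane pairs of $PG(3,2)$. Let $\lambda(g_0)$ be the number of them fixed by $g_0\in GL(4,2)$.

Let $g\in AGL(4,2)$ have linear part $g_0$, and let $m(g)$ be the number of spanning markings fixed by $g$. M\"obius inversion on the lattice of $g_0$-invariant subspaces gives $m(g)=\sum_Z\mu(Z)m_Z(g)$, where $m_Z(g)$ counts the fixed markings with all differences in $Z$. Here $\mu(Z)=0$ unless $\F_2^4/Z$ is semisimple. A trivial part of dimension $j$ contributes the factor $(-1)^j2^{j(j-1)/2}$ to $\mu(Z)$. In the cases below there is at most one nontrivial irreducible summand, and it contributes $-1$.

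The number $m_Z(g)$ is a product over the cycles of $g$ on $\F_2^4/Z$. Each factor is the number of markings of one coset that are fixed by the return map. For any permutation, the number of fixed markings is a product over the cycle lengths $\ell$. If there are $n$ cycles of length $\ell$, the factor is $\sum_j\binom n{2j}(2j-1)!!\,\ell^j$, where for odd $\ell$ only the term with $2j=n$ is kept.

In the table, $J_n$ is a unipotent Jordan block, and $\omega_3$ and $\omega_7$ are irreducible blocks of orders $3$ and $7$. The column ``share'' gives the proportion of the $16$ translation parts that lead to the given cycle type. The omitted elements have exactly one fixed point and fix no marking.
{\small
\[
\begin{array}{lrr|lc|l}
g_0&\text{number}&\lambda&\text{cycle type}&\text{share}&m(g)\\ \hline
1&1&135&1^{16}&1/16&2027025-165375+5670-120=1867200\\
&&&2^8&15/16&5937-5215+1638-120=2240\\
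J_2J_1^2&105&39&1^82^4&1/8&2625-3111+494-8=0\\
&&&2^8&3/8&5937-2295+270-8=3904\\
&&&4^4&1/2&73-175+110-8=0\\
J_2^2&210&15&1^42^6&1/4&993-675+162=480\\
&&&4^4&3/4&73-75+18=16\\
J_3J_1&1260&11&1^42^24^2&1/4&45-47+2=0\\
&&&2^44^2&1/4&125-143+18=0\\
&&&4^4&1/2&73-75+18=16\\
J_4&2520&3&1^2\,2\,4^3&1/2&13-5=8\\
&&&8^2&1/2&9-5=4\\
\omega_3J_1^2&1120&9&1^43^4&1/4&81-27-9+3=48\\
&&&2^26^2&3/4&21-7-9+3=8\\
\omega_3J_2&3360&3&1^2\,2\,3^2\,6&1/2&3-3-1+1=0\\
&&&4\;12&1/2&1-1-1+1=0\\
\omega_7J_1&5760&2&1^27^2&1/2&7-1=6\\
&&&2\;14&1/2&1-1=0
\end{array}
\]}
The averages of $m(g)$ over the translation parts are $118800$, $1464$, $132$, $8$, $6$, $18$, $0$ and $3$. By Burnside's lemma, the number of orbits is
\[
\frac{16038000+5995080+415800+110880+45360+181440+0+34560}{20160}=1132 .
\]

\section{Classification of triples}\label{appB}

We first allow $\Psi$ to have any dimension. Throughout, $\{i,j,k\}=\{1,2,3\}$.

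\medskip
\noindent{\em The form.}
Let $f=(f_1,f_2,f_3):B_0\to\F_2^3$ have image $H$, of dimension $h$, and kernel $B'$. The form $Q$ is alternating on $B'$. Let $J=f(B'^\perp)$, of dimension $h'$. Then $Q$ induces a symmetric form $Q_J$ on $J$ whose diagonal is the coordinate sum.

Split off from $B_0$ a maximal nondegenerate subspace of $B'$, which is a sum of $r_1$ hyperbolic planes. Then split off the part of the radical of $Q$ that lies in $B'$, of dimension $r_0$. What remains of $B'$ is isotropic and is dual to $H/J$. Lift a basis of $J$ to $B'^\perp$, and lift a basis of a complement of $J$ in $H$. By adding elements of $B'$ to the second set of lifts, we make these orthogonal to each other and to the first set. Their norms are prescribed by $f$. So $(H,J,Q_J,r_0,r_1)$ is a complete invariant of $(B_0,Q,f)$. All values occur, and
\[
\dim B_0=2h-h'+r_0+2r_1.
\]

\noindent{\em The subspaces.}
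Choose complements $B_k'$ of $B_0$ in $B_i\cap B_j$, of dimension $a_k$, and complements $B_k''$ of $B_k\cap(B_i+B_j)$ in $B_k$, of dimension $u_k$. Let $K=\{(b_1,b_2,b_3)\in\prod B_k\mid\sum b_k=0\}$. Choose a complement $K'$, of dimension $m$, to the subspace of $K$ spanned by the elements with a zero component. For any such choices,
\[
\Psi=B_0\oplus\bigoplus_kB_k'\oplus{\rm pr}_1K'\oplus{\rm pr}_2K'\oplus\bigoplus_kB_k'',\qquad
B_k=B_0\oplus B_i'\oplus B_j'\oplus{\rm pr}_kK'\oplus B_k'' .
\]
This is the classical normal form for three subspaces.

Let $\pi_k$ be the projection of $\F_2^3$ that replaces the $k$-th coordinate by $0$. Let $L_k\le\pi_k\F_2^3$ be the image of $B_i\cap B_j$ under $(f_i,f_j)$, so that $L_k\ge\pi_kH$. Let $M$ be the image of $K$ under $(f_1,f_2,f_3)$, so that $M\ge M_0:=L_1+L_2+L_3$. We can choose $B_k'$ with a basis on which $(f_i,f_j)$ takes fixed representatives of a basis of $L_k/\pi_kH$ and is otherwise zero. The same holds for $K'$ and $M/M_0$, and for $B_k''$ and $f_k$. Therefore
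\[
(H,J,Q_J,L_1,L_2,L_3,M;\ r_0,r_1,a_1,a_2,a_3,m,u_1,u_2,u_3)
\]
is a complete invariant of a triple. The only constraints on the multiplicities are
\[
a_k\ge\dim L_k/\pi_kH,\qquad m\ge\dim M/M_0,\qquad u_k\ge1\text{ if the $k$-th coordinate vanishes on }M .
\]

\noindent{\em The count.}
Let $n(M)$ be the number of coordinates that vanish on $M$. For $\sigma\in\Sym_3$, the generating function of the $\sigma$-invariant classes, graded by $\dim\Psi$, is $\Delta_\sigma^{-1}\sum_Hg_H\phi_H$, where
\[
g_H=\sum_{J,Q_J}x^{2h-h'},\qquad
\phi_H=\sum_{L_1,L_2,L_3,M}x^{\sum_k\dim L_k/\pi_kH+2\dim M/M_0+n(M)} .
\]
All sums run over $\sigma$-invariant data. The free multiplicities give
\[
\Delta_1=(1-x)^7(1-x^2)^2,\quad\Delta_{(12)}=(1-x)^3(1-x^2)^4,\quad\Delta_{(123)}=(1-x)(1-x^2)^2(1-x^3)^2 .
\]
For $\sigma=1$, the inner sum over $M$ has the following values:
{\small
\[
\begin{array}{l|l}
M_0&\text{sum over }M\\ \hline
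0&x^2+4x^3+7x^4+3x^5+x^6\\
\la100\ra&2x^2+2x^3+x^4\\
\la110\ra&x+2x^2+x^3+x^4\\
\la100,010\ra&x+x^2\\
\text{a plane with }n(M_0)=0&1+x^2\\
\F_2^3&1
\end{array}
\]}
There are at most five choices for each $L_k$. Summing over them, and doing the same with invariant data for the other two permutations, gives the next table. For $\sigma=1$, a factor $3$ marks an orbit of three subspaces $H$.
{\small
\[
\begin{array}{c|l|l|l}
\sigma&H&g_H&\phi_H\\ \hline
1&0&1&13x^2+70x^3+97x^4+49x^5+8x^6\\
&3\times\la100\ra&x+x^2&x+12x^2+14x^3+4x^4\\
&3\times\la110\ra&x+x^2&3x+5x^2+2x^3\\
&\la111\ra&x+x^2&1+3x+4x^2+x^3\\
&3\times\la100,010\ra&2x^2+3x^3+x^4&3x+2x^2\\
&3\times\la110,001\ra&2x^2+3x^3+x^4&1+x\\
&\la110,011\ra&2x^2+3x^3+x^4&1\\
&\F_2^3&8x^3+14x^4+7x^5+x^6&1\\ \hline
(12)&0&1&3x^2+8x^3+13x^4+7x^5+4x^6\\
&\la001\ra&x+x^2&x+4x^2+2x^3+2x^4\\
&\la110\ra&x+x^2&x+3x^2+2x^3\\
&\la111\ra&x+x^2&1+x+2x^2+x^3\\
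&\la100,010\ra&2x^2+x^3+x^4&x+2x^2\\
&\la110,001\ra&2x^2+3x^3+x^4&1+x\\
&\la110,011\ra&2x^2+x^3+x^4&1\\
&\F_2^3&4x^3+6x^4+3x^5+x^6&1\\ \hline
(123)&0&1&x^2+4x^3+x^4+x^5+2x^6\\
&\la111\ra&x+x^2&1+x^2+x^3\\
&\la110,011\ra&2x^2+x^4&1\\
&\F_2^3&2x^3+2x^4+x^5+x^6&1
\end{array}
\]}
The three numerators $\sum_Hg_H\phi_H$ are
\begin{align*}
&x+37x^2+184x^3+267x^4+147x^5+27x^6,\\
&x+11x^2+32x^3+43x^4+21x^5+9x^6,\\
&x+4x^2+7x^3+6x^4+3x^5+3x^6 .
\end{align*}
After division by $\Delta_\sigma$, the coefficients of $x^5$ are $11431$, $761$ and $58$. So the number of triples up to isomorphism and permutation is
\[
\tfrac16(11431+3\cdot761+2\cdot58)=2305 .
\]

Since $\sum u_k\le5$, at most one $u_k$ exceeds $2$. By Proposition~\ref{three} and (\ref{49}), there are $49$ classes with some $u_k=3$. If $u_3=4$, then $B_1=B_2$ is a line. Either $B_3$ is a complement of this line, or $B_3=\Psi$ and $f_3$ is zero or nonzero on the line. This gives $3$ classes. The value $u_k=5$ is impossible. Hence there are $2305-49-3=2253$ classes of type $A$.

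\section{The moonshine codes}\label{appC}

We prove Theorem~\ref{mcodes}.

\medskip
\noindent{\em Three flats.}
Let $X=Y_1\cup Y_2\cup Y_3$ with trivial common direction. Let $W_k\le D^*$ be the span of $Y_k$, with the functional $\Omega$. By the normal form of Appendix~\ref{appB}, the code with this partition is determined by the following data: the dimensions $u_k$ of $W_i\cap W_j$, the number $\nu$ that plays the role of $m$, and the space $M$. Here $M$ lies in the even weight code of length $3$, and $\dim M\le\nu$. We have $\dim D=15-\sum u_k-\nu$. The codimension of $W_k\cap(W_i+W_j)$ in $W_k$ is $5-u_i-u_j-\nu$, and it must be positive if the $k$-th coordinate vanishes on $M$.

Consider the frame given by a triple. The projection of $S\cap U$ to $\Psi$ has image ${\rm rad}\,Q$. Its kernel is the space of relations among the annihilators $B_k^\perp$, which has dimension $\sum u_k+m$. So $\nu=m+\dim{\rm rad}\,Q$ and $M=f({\rm rad}\,Q)$. It follows that $\sum u_k+\nu\le5$, that is, $\dim D\ge10$.

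Conversely, let $\sum u_k+\nu\le5$. Take $a_k=m=0$. Let $B_0$ be the sum of a radical of dimension $\nu$, which $f$ maps onto $M$, and a space with an orthonormal basis on which $f=(1,1,1)$. Then $f_k$ can be made nonzero, unless $\sum u_k+\nu=5$, $u_k=0$ and the $k$-th coordinate vanishes on $M$. That case is excluded by the condition on the codimension. This proves the criterion for types $A$, $B_3$ and $B_5$.

For type $A$, the numbers of possible pairs $(\nu,M)$, up to permutations fixing $u=(u_1,u_2,u_3)$, are as follows. Their sum is $68$.
\[
\begin{array}{l|ccccccccc}
u&000&100&110&200&111&210&211&220&221\\ \hline
M=0&5&4&3&3&3&2&2&1&1\\
\dim M=1&4&7&5&5&2&5&2&1&0\\
\dim M=2&4&3&2&2&1&1&0&0&0
\end{array}
\]

\medskip
\noindent{\em Types $B_d$.}
The spans of $Y$ and $P$ meet in a subspace of $U_2$ that intersects $\T$ trivially. Its image $\bar K\le\bar U$ contains no $\bar p_i$, and $\dim D=5+\dim E_d-\dim\bar K$. The group $\Aut(E_d)$ contains $\Hom(\bar U,\T)$. So the classes of codes correspond to the spaces $\bar K$ up to permutation of the $\bar p_i$.

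For $d=5$ we have $\bar K=0$, which gives one code. For $d=3$ we need the codes of length $4$ and dimension at most $2$ without words of weight $1$. There are $1+3+3=7$ of them.

Let $d=2$. For the frame given by (\ref{data}) we have $\bar K=L\cap\bar U\le\bar S^\perp\cap\bar U$. The last space has dimension $3$; it consists of the linear relations among the eight differences of the marking, taken modulo $\Omega$. So $\dim D\ge11$.

Conversely, let $\dim\bar K\le3$. Enlarge $\bar K$ to a space $\bar K'$ of dimension $3$ that contains no $\bar p_i$. The images of the $\bar p_i$ in $\bar U/\bar K'\cong\F_2^4$ are nonzero, span, and have sum zero. By [BGS], any eight nonzero vectors of $\F_2^4$ with sum zero are the differences of a marking. This gives an $\bar S$ with $\bar S^\perp\cap\bar U=\bar K'$. The image of $\bar K'$ in $\bar S^\perp/\bar S$ is a Lagrangian, so some $L\ge\bar S$ satisfies $L\cap\bar U=\bar K$.

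It remains to count the codes of length $8$ and dimension $1$ to $4$ that contain $\Omega$ and have no word of weight $1$. We view their coordinates as spanning multisets in an affine space. In dimensions $1$ and $2$ there are $1$ and $3$ codes. In dimension $3$ there are $7$, with multiplicities $5111$, $4211$, $3311$, $3221$, $2222$, $422$ and $332$. In dimension $4$ the multiset lies in $AG(3,2)$:
\begin{itemize}
\item On $4$ points all multiplicities are $2$, which gives $1$ code.
\item On $5$ points, the point outside the plane has multiplicity at least $2$, which gives $4$ codes.
\item On $6$ points, which form three parallel pairs, the two extra coordinates lie on one point, on one pair, or on two different pairs. This gives $3$ codes.
\item On $7$ points and on $8$ points there is $1$ code each.
\end{itemize}
The total is $1+3+7+10=21$.

\medskip
\noindent{\em Type $\Lambda$.}
By [HLM], the extended doubling of a doubly even code of length $24$ is a moonshine code exactly if that code is the residue code of an extremal Type II $\Z_4$-code. There are $149$ classes of such residue codes [HLM, Table~1]. Their doublings are inequivalent, because $\Aut(D)$ is transitive on the nonzero translations by Corollary~\ref{tri}. \qed

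\end{document}
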